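\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{Sharp improvements of the Caro--Wei bound\\ and of local Tur\'an stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every positive integer $k$, if $f(v)\le 1/(d(v)+1/k)$ for each vertex $v$ of a graph $G$, then $\alpha(G)\ge\sum_{v\in V(G)}f(v)$ unless this inequality already fails for a subgraph with independence number less than $k$. The case $k=1$ is the Caro--Wei Theorem, the case $k=2$ is a theorem of Kelly and Postle, and the cycle $C_{2k+1}$ shows that $1/k$ is optimal. We deduce this from an exact extremal result: among connected $\alpha$-critical graphs with given order and independence number, a single graph maximizes $\sum_v 1/(d(v)+\eps)$ for every $\eps\ge0$ and minimizes the number of edges. We also settle two conjectures of Kelly and Postle. One asserts that cliques and blowups of odd cycles are the only obstructions when $f(v)\le 1/d(v)$. It is false, and it holds with $1/(d(v)+1-\sigma)$ in place of $1/d(v)$ exactly when $\sigma\le(13-\sqrt{73})/6$. The other concerns Tur\'an stability for $K_{r+1}$-free graphs. It is true exactly when $r\le3$, and we prove a corrected version for all $r$.
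\end{abstract}

\section{Introduction}

Tur\'an's Theorem~\cite{T41} says that no $K_{r+1}$-free graph on $n$ vertices has more edges than $T_r(n)$, the complete $r$-partite graph with parts as equal as possible. Passing to complements turns this into a lower bound on the independence number $\alpha(G)$, which Caro~\cite{C79} and Wei~\cite{W81} refined to $\alpha(G)\ge\sum_{v}1/(d(v)+1)$. Disjoint unions of cliques attain this bound. Kelly and Postle showed that it can be improved once cliques are accounted for. Here and below, we write $f(X)=\sum_{v\in X}f(v)$.

\begin{theorem}[Kelly and Postle~\cite{KP24}]\label{thm:KP}
Let $G$ be a graph, and let $f:V(G)\to\mathbb R$ satisfy $f(v)\le1/(d(v)+1/2)$ for all $v$. Then $\alpha(G)\ge f(V(G))$ unless some clique $K$ has $f(K)>1$.
\end{theorem}

Write the denominator as $d(v)+1-\sigma$. The Caro--Wei Theorem corresponds to $\sigma=0$, Theorem~\ref{thm:KP} to $\sigma=1/2$, and Brooks' Theorem~\cite{B41} suggests $\sigma=1$ as the natural endpoint. Kelly and Postle applied Theorem~\ref{thm:KP} to Tur\'an stability, and they made two conjectures about the range $1/2<\sigma\le1$. In this paper we treat this whole range. Both conjectures are false as stated, and we prove corrected forms of them. All of our bounds follow from one extremal result, Theorem~\ref{thm:main}.

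\subsection{Local Tur\'an stability}

A vertex is \emph{complete} to a set if it is adjacent to all of its members. The following theorem was proved in~\cite{KP24} for $\sigma=1/2$, and without the last term for smaller $\sigma$.

\begin{theorem}\label{thm:local}
Let $1/2\le\sigma\le1$, and let $G$ be an $n$-vertex $K_{r+1}$-free graph with
\[
e(G)>\Big(1-\frac1r\Big)\frac{n^2}{2}-\frac{\sigma n}{2}+\frac54(2\sigma-1)\Big\lfloor\frac r2\Big\rfloor .
\]
Then $G$ has a nonempty independent set $I$ in which more than $(1-\sigma)(|I|-\sigma)$ vertices are complete to $G-I$.
\end{theorem}

For even $r$ and every $\sigma$, the last term cannot be decreased. Indeed, the complement of $r/2$ disjoint $5$-cycles has exactly the displayed number of edges, and none of its independent sets $I$ contains a vertex complete to the vertices outside $I$.

Kelly and Postle conjectured that the last term can be taken to be $5/4$ for all $r$ and all $\sigma\le 1$. Theorem~\ref{thm:local} confirms this for $r\le3$. For each $r\ge4$ the conjecture fails at $\sigma=1$: the complement of the disjoint union of $C_5$ and $C_{2r-3}$ is $K_{r+1}$-free, has no such set $I$, and has $(1-1/r)n^2/2-n/2+2+2/r$ edges.

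These counterexamples are joins of smaller graphs. Our next result gives the exact number of edges that forces a splitting of this kind. We write $\omega$ for the clique number.

\begin{theorem}\label{thm:join}
Let $G$ be a $K_{r+1}$-free graph on $n\ge2$ vertices. If $e(G)>e(T_r(n-1))+r-1$, then $V(G)$ can be partitioned into nonempty sets $X$ and $Y$ with $\omega(G[X])+\omega(G[Y])\le r$. This bound is best possible whenever $n\ge2r+1$.
\end{theorem}

In particular, a maximal $K_{r+1}$-free graph with this many edges has a disconnected complement. Brouwer~\cite{Br81} proved that $K_{r+1}$-free graphs within about $n/r$ edges of the extremal number are $r$-partite; see also~\cite{TU15}. Theorem~\ref{thm:join} coincides with his result for $r=2$. For larger fixed $r$ it has a weaker conclusion but applies within about $(1-1/r)n$ edges of the extremal number.

\subsection{Improving the Caro--Wei bound}

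Cliques are the graphs with independence number one. The following theorem shows that the Caro--Wei Theorem and Theorem~\ref{thm:KP} are the first two members of a sequence in which $\sigma$ tends to $1$.

\begin{theorem}\label{thm:k}
Let $k$ be a positive integer, let $G$ be a graph, and let $f:V(G)\to\mathbb R$ satisfy
\[
f(v)\le\frac1{d(v)+1/k}\qquad\text{for all }v\in V(G).
\]
Then $\alpha(G)\ge f(V(G))$ unless $G$ has an induced subgraph $H$ with $\alpha(H)<k$ and $f(V(H))>\alpha(H)$.
\end{theorem}

The cycle $C_{2k+1}$ shows that $1/k$ cannot be replaced by a smaller number. We also find the optimal constant for every minimum degree. Let
\[
q_\eps(r,s)=r\eps\big(r(s-2)+2+\eps\big)-(s+\eps).
\]
For integers $k,\delta\ge2$, let $\eps(k,\delta)$ be the unique positive root of the quadratic equation $q_\eps(k,\delta)=0$. Then $\eps(k,2)=1/k$, and $\eps(k,\delta)\to1/k^2$ as $\delta\to\infty$.

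\begin{theorem}\label{thm:delta}
Let $k,\delta\ge2$. For graphs of minimum degree at least $\delta$, Theorem~\ref{thm:k} holds with $\eps(k,\delta)$ in place of $1/k$, and it fails with any smaller nonnegative number.
\end{theorem}

For example, if $G$ has minimum degree at least $\delta$ and no vertex whose neighborhood is a clique, then $\alpha(G)\ge\sum_v1/(d(v)+\eps(2,\delta))$, where $\eps(2,3)\approx0.386$ and $\eps(2,\delta)\to1/4$.

A \emph{blowup} of a cycle is obtained by replacing its vertices with nonempty cliques and making consecutive cliques complete to each other. The main conjecture of~\cite{KP24} is the case $\sigma=1$ of the following statement.

\begin{conjecture}[Kelly and Postle~\cite{KP24}]\label{conj}
If $f(v)\le1/(d(v)+1-\sigma)$ for every vertex $v$ of $G$, then $\alpha(G)\ge f(V(G))$ unless $G$ contains a clique $K$ with $f(K)>1$, or a blowup $H$ of some $C_{2k+1}$ as a subgraph with $f(V(H))>k$.
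\end{conjecture}

We determine exactly when this is true. Table~\ref{table} collects the resulting thresholds.

\begin{theorem}\label{thm:conj}
Let $\sigma\le1$.
\begin{enumerate}
\item[(i)] Conjecture~\ref{conj} holds for all graphs if and only if $\sigma\le(13-\sqrt{73})/6\approx0.7427$.
\item[(ii)] For $\delta\ge3$, it holds for all graphs of minimum degree at least $\delta$ if and only if $\sigma\le1-\eps(3,\delta)$.
\end{enumerate}
In particular, for $\sigma=1$ it has counterexamples of arbitrarily large minimum degree.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
Obstructions & All graphs & Limit as $\delta\to\infty$\\
\hline
cliques & $1/2$ \ \cite{KP24} & $3/4$\\
\hline
cliques and blowups of odd cycles & $(13-\sqrt{73})/6$ & $8/9$\\
\hline
graphs with independence number less than $k$ & $1-1/k$ & $1-1/k^2$\\
\hline
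\end{tabular}
\caption{The largest $\sigma$ for which the listed obstructions suffice.}
\label{table}
\end{table}

It remains to say what is true at $\sigma=1$. A graph is \emph{$\alpha$-critical} if deleting any edge increases its independence number. We call a graph $G$ with at least one vertex \emph{indecomposable} (cf.~\cite{HP67}) if
\[
\alpha(G[X])+\alpha(G-X)>\alpha(G)\qquad\text{whenever }\varnothing\ne X\subsetneq V(G).
\]
Connected $\alpha$-critical graphs are indecomposable. A \emph{decomposition} of $G$ is a partition of $V(G)$ into sets that induce indecomposable graphs whose independence numbers sum to $\alpha(G)$. Every graph has one: among the partitions for which the independence numbers sum to $\alpha(G)$, take one with the most parts. Consequently,
\begin{equation}\label{eq:reduce}
\text{if $f(V(G))>\alpha(G)$, then $f(V(H))>\alpha(H)$ for some indecomposable induced subgraph $H$.}
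\end{equation}

\begin{theorem}\label{thm:endpoint}
If $G$ is an indecomposable graph on $n\ge2$ vertices, then
\[
\sum_{v\in V(G)}\frac1{d(v)}\le\alpha(G)+\frac1{n-2\alpha(G)+1},
\qquad\text{and}\qquad
\sum_{v\in X}\frac1{d(v)}\le\alpha(G[X])\quad\text{for all }X\subsetneq V(G).
\]
\end{theorem}

Thus every connected $\alpha$-critical graph with $\sum_v1/d(v)>\alpha(G)$ is a minimal obstruction, and must appear in any correct list for $\sigma=1$. There are many such graphs. Subdividing an edge twice preserves $\alpha$-criticality (see~\cite[Chapter~12]{LP86}) and adds one to both sides of this inequality. Starting from a complete graph, we can therefore obtain any prescribed graph as an induced subgraph of a minimal obstruction.

We now state our main result. A function $g:\{1,2,\dots\}\to\mathbb R$ is \emph{admissible} if it is nonincreasing and convex and $x\mapsto xg(x)$ is concave. Examples are $g(x)=1/(x+\eps)$ for $\eps\ge0$, and $g(x)=-x$. For integers $N\ge r\ge1$, let
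\[
S_g(N,r)=\max\Big\{\sum_{i=1}^r s_ig(s_i)\ :\ s_1,\dots,s_r\text{ are positive integers with sum }N\Big\}.
\]
By concavity, the maximum is attained when the $s_i$ are the part sizes of $T_r(N)$.

\begin{theorem}\label{thm:main}
Let $g$ be admissible. If $G$ is an indecomposable graph with $n\ge2$ vertices and $\alpha(G)=r$, then
\[
\sum_{v\in V(G)}g(d(v))\le S_g(n-1,r)+g(n-2r+1).
\]
Moreover, for all $r\ge1$ and $n\ge2r+1$, there is a connected $\alpha$-critical graph with $n$ vertices and independence number $r$ that attains equality for every admissible $g$.
\end{theorem}

Every indecomposable graph other than $K_1$ and $K_2$ has $n\ge2r+1$ (Lemma~\ref{lem:order}), so the theorem is exact for all possible parameters.

The closest earlier results, apart from~\cite{KP24}, concern connected graphs. The minimum number of edges in a connected graph with given order and independence number was found in~\cite{BJ08,C08,GV10}, and degree-sequence bounds for connected graphs appear in~\cite{HR11}. There the extremal examples include cliques joined by a few edges, which are decomposable. The bound $\sum_v2/(d(v)+\omega(v)+1)$ proposed in~\cite{BRRS16}, where $\omega(v)$ is the size of a largest clique containing $v$, gives only $\sigma=1/2$ at vertices with $\omega(v)=d(v)$. In our extremal graphs with $r\ge2$, all vertices but one are of this kind. Kelly and Postle also report a fractional coloring version of Theorem~\ref{thm:KP} (see~\cite{KP24}). Our results concern the independence number only, and we do not know whether Theorem~\ref{thm:k} has a fractional version for $k\ge3$.

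We next derive the bounds in Theorems~\ref{thm:k} and~\ref{thm:delta}. We use the following calculation, which is proved in Appendix~\ref{app:claims}.

\begin{claim}\label{claim:mono}
Let $\eps\ge0$, $r\ge k\ge1$, and $s\ge t\ge2$. If $q_\eps(k,t)\ge0$, then $q_\eps(r,s)\ge0$.
\end{claim}

\begin{lemma}\label{lem:q}
Let $\eps\ge0$, $k\ge1$, and $t\ge2$ satisfy $q_\eps(k,t)\ge0$. If $H$ is indecomposable, $\alpha(H)=r\ge k$, and $|V(H)|\ge rt+1$, then $\sum_{v\in V(H)}1/(d_H(v)+\eps)\le r$.
\end{lemma}

\begin{proof}[Proof assuming Theorem~\ref{thm:main}]
Write $|V(H)|=rs+1$, where $s\ge t$ is real. By Theorem~\ref{thm:main} and the concavity of $x/(x+\eps)$, the sum is at most
\begin{equation}\label{eq:q}
\frac{rs}{s+\eps}+\frac1{r(s-2)+2+\eps}=r-\frac{q_\eps(r,s)}{(s+\eps)(r(s-2)+2+\eps)}.
\end{equation}
By Claim~\ref{claim:mono}, this is at most $r$.
\end{proof}

\begin{proof}[Proof of the bounds in Theorems~\ref{thm:k} and~\ref{thm:delta} assuming Theorem~\ref{thm:main}]
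Suppose $f(V(G))>\alpha(G)$. Let $H$ be given by~\eqref{eq:reduce}, and let $r=\alpha(H)$. It suffices to show that $r<k$, so suppose $r\ge k$.

In Theorem~\ref{thm:k}, if $r=1$, then $k=1$ and $H$ is complete, so $f(V(H))\le1$, a contradiction. If $r\ge2$, then $|V(H)|\ge2r+1$ by Lemma~\ref{lem:order}. As $q_{1/k}(k,2)=0$ and $d_H(v)\le d_G(v)$, Lemma~\ref{lem:q} gives $f(V(H))\le r$, again a contradiction.

In Theorem~\ref{thm:delta}, we have $f(v)\le1/\delta$ for all $v$, so $|V(H)|\ge r\delta+1$. Now Lemma~\ref{lem:q} with $t=\delta$ and $\eps=\eps(k,\delta)$ gives the same contradiction.
\end{proof}

\subsection{Outline of the paper}

To prove Theorem~\ref{thm:main}, we delete a vertex of maximum degree, as is done in~\cite{G83,GV10}, and take a decomposition of the remaining graph. We apply induction to each part after attaching a new vertex to it, using the lemmas of Section~\ref{sec:basic}. In Section~\ref{sec:count} we show that the parts are joined by enough edges to compensate for these new vertices, and in Section~\ref{sec:main} we complete the proof. Section~\ref{sec:obstructions} contains the proofs of Theorems~\ref{thm:endpoint} and~\ref{thm:conj} and of the sharpness of Theorem~\ref{thm:delta}. We prove Theorems~\ref{thm:local} and~\ref{thm:join} in Appendix~\ref{app:turan} and two numerical claims in Appendix~\ref{app:claims}.

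\section{Basic properties of indecomposable graphs}\label{sec:basic}

Besides Hall's Theorem, the only outside result needed for Theorem~\ref{thm:main} is the following.

\begin{theorem}[Hajnal~\cite{H65}]\label{thm:hajnal}
In an $\alpha$-critical graph $G$ with $n$ vertices, none of them isolated, every vertex has degree at most $n-2\alpha(G)+1$.
\end{theorem}

\begin{lemma}\label{lem:critical}
Every connected $\alpha$-critical graph is indecomposable. Every indecomposable graph has a connected $\alpha$-critical spanning subgraph with the same independence number.
\end{lemma}

\begin{proof}
Let $G$ be connected and $\alpha$-critical, and let $\varnothing\ne X\subsetneq V(G)$. Some edge $e$ has exactly one end in $X$, and $\alpha(G)<\alpha(G-e)\le\alpha(G[X])+\alpha(G-X)$.

Now let $G$ be indecomposable, and let $G'$ be a minimal spanning subgraph with $\alpha(G')=\alpha(G)$. Then $G'$ is $\alpha$-critical. Deleting edges does not decrease the independence number of any induced subgraph, so $G'$ is indecomposable and hence connected.
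\end{proof}

\begin{lemma}\label{lem:order}
Let $G$ be indecomposable with $n$ vertices. If $n\ge2$, then $n\ge2\alpha(G)$. If $n\ge3$, and in particular if $\alpha(G)\ge2$, then $n\ge2\alpha(G)+1$.
\end{lemma}

\begin{proof}
The connected spanning subgraph in Lemma~\ref{lem:critical} has a vertex of degree at least $1$ if $n\ge2$, and one of degree at least $2$ if $n\ge3$. Apply Theorem~\ref{thm:hajnal}.
\end{proof}

The next definition provides the graphs to which we apply induction.

\begin{definition}
A set $B\subseteq V(H)$ is \emph{blocking} in $H$ if it meets every maximum independent set of $H$. We write $H^B$ for the graph obtained from $H$ by adding a vertex with neighborhood $B$. The \emph{boundary} of a set $C\subseteq V(G)$ consists of the vertices of $C$ that have a neighbor outside $C$.
\end{definition}

\begin{lemma}\label{lem:apex}
If $H$ is indecomposable and $B$ is blocking in $H$, then $\alpha(H^B)=\alpha(H)$ and $H^B$ is indecomposable. If no proper subset of $B$ is blocking, then $|B|\le|V(H)|-2\alpha(H)+2$.
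\end{lemma}

\begin{proof}
Let $z$ be the new vertex. Since $B$ is blocking, $\alpha(H^B)=\max\{\alpha(H),1+\alpha(H-B)\}=\alpha(H)$. Consider a partition of $V(H^B)$ into nonempty sets $X$ and $Y$ with $z\in X$. If $X=\{z\}$, then their independence numbers sum to $\alpha(H)+1$. Otherwise they sum to at least $\alpha(H-Y)+\alpha(H[Y])>\alpha(H)$. So $H^B$ is indecomposable.

Suppose $B$ is minimal, and let $u\in B$. Some maximum independent set of $H$ avoids $B\setminus\{u\}$, and adding $z$ to it shows that $\alpha(H^B-zu)>\alpha(H)$. Therefore the spanning subgraph of $H^B$ given by Lemma~\ref{lem:critical} contains all $|B|$ edges at $z$. Theorem~\ref{thm:hajnal} yields $|B|\le(|V(H)|+1)-2\alpha(H)+1$.
\end{proof}

\begin{lemma}\label{lem:boundary}
Let $G$ be indecomposable with maximum degree $\Delta$, and let $\varnothing\ne C\subsetneq V(G)$. Then the boundary of $C$ is blocking in $G[C]$, and $|C|\le\Delta\cdot\alpha(G[C])$.
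\end{lemma}

\begin{proof}
If a maximum independent set of $G[C]$ avoided the boundary, then we could add to it a maximum independent set of $G-C$. This would give $\alpha(G)\ge\alpha(G[C])+\alpha(G-C)$, a contradiction.

Since $G$ is connected, every nonempty $C'\subseteq C$ contains a vertex with a neighbor outside $C'$. Hence $G[C]$ is $(\Delta-1)$-degenerate and so $\Delta$-colorable, and the inequality follows.
\end{proof}

\section{Counting edges between the parts}\label{sec:count}

The following lemma is the combinatorial core of the proof. Its argument is adapted from the matching proof of Tarsi's lemma on minimal unsatisfiable formulas~\cite{AL86}. When the parts are cliques, the statement is related to Haxell's condition for independent transversals~\cite{H95}.

\begin{lemma}\label{lem:count}
Let $G$ be indecomposable, let $w\in V(G)$, and let $C_1,\dots,C_p$ be a partition of $V(G)\setminus\{w\}$ into $p\ge1$ nonempty sets. Let $F$ be the set of edges that are not contained in any $C_i$. Let $b_i$ be the least size of a subset of the boundary of $C_i$ that is blocking in $G[C_i]$. Then
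\[
\sum_{i=1}^pb_i\le|F|+p-1.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:boundary}, each $b_i$ is defined, and $b_i\ge1$. For $A\subseteq[p]=\{1,\dots,p\}$, let $X_A=\{w\}\cup\bigcup_{i\in A}C_i$, let $F_A$ be the set of edges of $F$ with both ends in $X_A$, and let
\[
\rho(A)=|F_A|-\sum_{i\in A}(b_i-1).
\]
We show that $[p]$ is the only set maximizing $\rho$. It follows that $\rho([p])>\rho(\varnothing)=0$, which is the desired inequality.

Suppose that $A\ne[p]$ maximizes $\rho$. Given $F'\subseteq F\setminus F_A$, let $A'$ be the set of indices $i\notin A$ such that $C_i$ contains an end of an edge of $F'$. Then $F'\subseteq F_{A\cup A'}\setminus F_A$, so $\rho(A\cup A')\le\rho(A)$ implies
\[
|F'|\le\sum_{i\in A'}(b_i-1).
\]
Apply Hall's Theorem with $b_i-1$ copies of each index $i\notin A$. It assigns each edge of $F\setminus F_A$ to an index $i\notin A$ such that the edge has an end in $C_i$, with at most $b_i-1$ edges assigned to $i$.

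For $i\notin A$, let $Z_i$ be the set of ends in $C_i$ of the edges assigned to $i$. It is a subset of the boundary of $C_i$ of size less than $b_i$, so some maximum independent set $I_i$ of $G[C_i]$ avoids it. Let $I$ be the union of these sets $I_i$ and a maximum independent set of $G[X_A]$. An edge with both ends in $I$ would belong to $F\setminus F_A$, but every such edge has an end in some $Z_i$. Thus $I$ is independent, and
\[
\alpha(G)\ge\alpha(G[X_A])+\sum_{i\notin A}\alpha(G[C_i])\ge\alpha(G[X_A])+\alpha(G-X_A).
\]
Since $\varnothing\ne X_A\subsetneq V(G)$, this contradicts indecomposability.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix an admissible function $g$, and write $S=S_g$. Suppose that the inequality in Theorem~\ref{thm:main} is false, and let $G$ be a counterexample with the fewest edges. Equality holds for $K_2$, so $n\ge3$, and the maximum degree $\Delta$ of $G$ is at least $2$. Let $\gamma=g(\Delta-1)-g(\Delta)\ge0$. By convexity, for integers $x$ and $y$ we have
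\begin{align}
g(x)-g(y)&\ge\gamma(y-x)&&\text{if }1\le x\le y\le\Delta,\label{eq:below}\\
g(x)-g(y)&\le\gamma(y-x)&&\text{if }\Delta-1\le x\le y.\label{eq:above}
\end{align}

Let $w$ be a vertex of degree $\Delta$. Since $G$ is indecomposable, $\alpha(G-w)=r$. Let $C_1,\dots,C_p$ be a decomposition of $G-w$, and define $F$ and $b_i$ as in Lemma~\ref{lem:count}. For each $i$,
\begin{itemize}
\item let $n_i=|C_i|$, $r_i=\alpha(G[C_i])$, and $m_i=n_i-2r_i+2$;
\item let $e_i$ be the number of edges with exactly one end in $C_i$;
\item let $B_i$ be a subset of the boundary of $C_i$ of size $b_i$ that is blocking in $G[C_i]$; and
\item let $a_i=\min\{b_i,\Delta\}$.
\end{itemize}
No proper subset of $B_i$ is blocking, so $b_i\le m_i$ by Lemma~\ref{lem:apex}. Clearly $b_i\le e_i$. Thus
\begin{equation}\label{eq:a}
1\le a_i\le\min\{\Delta,m_i,e_i\}.
\end{equation}
We first bound the contribution of a single part. Degrees without a subscript are taken in $G$.

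\begin{lemma}\label{lem:part}
For each $i\in[p]$,
\[
\sum_{v\in C_i}g(d(v))\le S(n_i,r_i)-\big(g(a_i)-g(m_i)\big)-\gamma(e_i-a_i).
\]
\end{lemma}

\begin{proof}
Suppose first that $b_i<\Delta$, so $a_i=b_i$. Let $H=G[C_i]^{B_i}$. By Lemma~\ref{lem:apex}, $H$ is indecomposable, with $n_i+1$ vertices and independence number $r_i$. Moreover $e(H)<e(G[C_i])+\Delta\le e(G)$. By the minimality of $G$,
\[
g(b_i)+\sum_{v\in C_i}g(d_H(v))\le S(n_i,r_i)+g(m_i).
\]
Each $v\in C_i$ satisfies $1\le d_H(v)\le d(v)\le\Delta$, and $\sum_{v\in C_i}(d(v)-d_H(v))=e_i-b_i$. The result now follows from~\eqref{eq:below}.

Suppose next that $b_i\ge\Delta$, so $a_i=\Delta$, $m_i\ge\Delta$, and $n_i\ge2$. This time we apply the minimality of $G$ to $G[C_i]$ itself. Together with~\eqref{eq:below}, it gives
\begin{equation}\label{eq:case2}
\sum_{v\in C_i}g(d(v))\le S(n_i-1,r_i)+g(m_i-1)-\gamma e_i.
\end{equation}
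By~\eqref{eq:above}, we have $g(m_i-1)\le g(m_i)+\gamma$. By Lemma~\ref{lem:boundary}, we have $n_i-1<\Delta r_i$, so among any $r_i$ integers attaining the maximum in $S(n_i-1,r_i)$, some integer is at most $\Delta-1$. Increasing it by one and using the concavity of $xg(x)$, we obtain
\[
S(n_i,r_i)-S(n_i-1,r_i)\ge\Delta g(\Delta)-(\Delta-1)g(\Delta-1)=g(\Delta)-\gamma(\Delta-1).
\]
Hence the right side of~\eqref{eq:case2} is at most $S(n_i,r_i)-g(\Delta)+g(m_i)-\gamma(e_i-\Delta)$, as required.
\end{proof}

The next proof transfers the two subtracted terms in Lemma~\ref{lem:part} to the vertex $w$, in effect raising its degree to at least $n-2r+1$.

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:main}]
Let $x_0=\Delta$, and for $i\in[p]$ let
\[
x_i=x_{i-1}+(m_i-a_i)+(e_i-a_i).
\]
By~\eqref{eq:a}, this sequence is nondecreasing and $x_{i-1}\ge a_i$. Convexity gives
\[
g(x_{i-1})-g(x_{i-1}+m_i-a_i)\le g(a_i)-g(m_i),
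\]
and~\eqref{eq:above} gives $g(x_{i-1}+m_i-a_i)-g(x_i)\le\gamma(e_i-a_i)$. By Lemma~\ref{lem:part}, therefore,
\[
\sum_{v\in C_i}g(d(v))\le S(n_i,r_i)-g(x_{i-1})+g(x_i).
\]
We sum over $i$ and add $g(d(w))=g(x_0)$. Since $\sum_in_i=n-1$ and $\sum_ir_i=r$, we obtain
\[
\sum_{v\in V(G)}g(d(v))\le\sum_{i=1}^pS(n_i,r_i)+g(x_p)\le S(n-1,r)+g(x_p).
\]
Finally, $\Delta+\sum_ie_i=2|F|$ and $\sum_im_i=n-1-2r+2p$. By Lemma~\ref{lem:count},
\[
x_p=2|F|+(n-1-2r+2p)-2\sum_{i=1}^pa_i\ge n-2r+1.
\]
As $g$ is nonincreasing, $G$ is not a counterexample.
\end{proof}

It remains to construct the extremal graphs.

\begin{definition}
Let $s_1,\dots,s_r\ge2$. Take disjoint cliques $Q_1,\dots,Q_r$ with $|Q_i|=s_i$, and distinct vertices $u_i,v_i\in Q_i$ for each $i$. Add the \emph{links} $u_iv_{i+1}$ for $1\le i<r$. Then add a vertex $x$ adjacent to every vertex that is not an end of a link. We call the resulting graph $Q(s_1,\dots,s_r)$.
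\end{definition}

The graph $Q(2,\dots,2)$ is an odd cycle, and $Q(s,s)$ is a blowup of $C_5$ considered in~\cite{KP24}. If $Q(s_1,\dots,s_r)$ has $n$ vertices, then each vertex of $Q_i$ has degree $s_i$, and $x$ has degree $n-2r+1$. Taking the $s_i$ to be the part sizes of $T_r(n-1)$, we see that the next lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:chain}
The graph $Q(s_1,\dots,s_r)$ is connected and $\alpha$-critical, with independence number $r$.
\end{lemma}

\begin{proof}
The graph is clearly connected. An independent set avoiding $x$ has at most one vertex in each $Q_i$. The non-neighbors of $x$ are covered by the $r-1$ links, so an independent set containing $x$ also has at most $r$ vertices. Let $R_i=\{u_j:j<i\}\cup\{v_j:j>i\}$. This set contains exactly one end of each link, and $R_i\cup\{x\}$ is an independent set of size $r$.

For each edge, we find $r+1$ vertices spanning only that edge. If $y\in Q_i$, then $R_i\cup\{x,y\}$ spans only the unique edge from $y$ to a vertex outside $Q_i$. If $y,y'\in Q_i$ are distinct, then $y$ and $y'$, together with one vertex of $Q_j\setminus R_i$ for each $j\ne i$, span only $yy'$.
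\end{proof}

\section{Minimal obstructions}\label{sec:obstructions}

We begin with the endpoint $\sigma=1$, which also certifies our examples for the other values of $\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
The first inequality is Theorem~\ref{thm:main} with $g(x)=1/x$. For the second, by taking a decomposition of $G[X]$, we may assume that $G[X]$ is indecomposable. By Lemma~\ref{lem:boundary}, the boundary of $X$ contains a minimal blocking set $B$ of $G[X]$. Let $H=G[X]^B$, so that $d_H(v)\le d_G(v)$ for all $v\in X$. By Lemma~\ref{lem:apex} and the first inequality applied to $H$,
\[
\sum_{v\in X}\frac1{d_G(v)}\le\alpha(G[X])+\frac1{|X|-2\alpha(G[X])+2}-\frac1{|B|}\le\alpha(G[X]).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the sharpness of Theorem~\ref{thm:delta}]
Let $0\le\eps<\eps(k,\delta)$, so $q_\eps(k,\delta)<0$. Let $G=Q(\delta,\dots,\delta)$ with $k$ cliques, and let $f(v)=1/(d(v)+\eps)$. Then $G$ has minimum degree $\delta$, and $f(V(G))$ equals~\eqref{eq:q} with $r=k$ and $s=\delta$. So $f(V(G))>k=\alpha(G)$. By Theorem~\ref{thm:endpoint}, every proper induced subgraph $H$ has $f(V(H))\le\alpha(H)$.
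\end{proof}

For Theorem~\ref{thm:conj}, we need to identify the obstructions with independence number two.

\begin{lemma}\label{lem:two}
If $H$ is indecomposable, $\alpha(H)=2$, and $\sum_v1/d(v)>2$, then some spanning subgraph of $H$ is a blowup of $C_5$.
\end{lemma}

\begin{proof}
Let $n=|V(H)|$. Since $\alpha(H)=2$, the set $M(v)$ of vertices distinct from and non-adjacent to $v$ is a clique for each vertex $v$.

We first show that two cliques cover all but at most one vertex of $H$. Suppose not. If $u$ and $v$ are distinct and non-adjacent, then $M(u)\cup M(v)$ contains every vertex other than their common neighbors. So they have at least two common neighbors. Every other vertex is adjacent to $u$ or $v$, and hence $d(u)+d(v)\ge n$. In particular, the vertices of degree less than $n/2$ form a clique $K$, which is nonempty because $\sum_v1/d(v)>2$.

Let $v\in K$ have minimum degree $\delta$, and let $\ell$ be its number of neighbors outside $K$. The cliques $K$ and $M(v)$ cover all but $\ell$ vertices, so $\ell\ge2$. We have $|K|=\delta+1-\ell$, and each vertex in $M(v)$ has degree at least $n-\delta$. Therefore
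\[
\sum_{u}\frac1{d(u)}\le\frac{\delta+1-\ell}{\delta}+\frac{2\ell}n+\frac{n-1-\delta}{n-\delta}
=2-(\ell-2)\Big(\frac1\delta-\frac2n\Big)-\Big(\frac1\delta+\frac1{n-\delta}-\frac4n\Big)\le2,
\]
a contradiction.

Thus for some vertex $x$, we can partition $V(H)\setminus\{x\}$ into cliques $Q_1$ and $Q_2$. Let $P_i=Q_i\cap M(x)$ and $A_i=Q_i\setminus P_i$. Since $H$ is indecomposable, it is not covered by two cliques. If $P_1$ were empty, then $Q_1\cup\{x\}$ and $Q_2$ would be such a cover. If $A_1$ were empty, then $P_1\cup P_2$ and $A_2\cup\{x\}$ would be one. By symmetry, all four sets are nonempty, and $\{x\},A_1,P_1,P_2,A_2$ form the required blowup.
\end{proof}

Let $\eps_0=(\sqrt{73}-7)/6$, so that the threshold in Theorem~\ref{thm:conj}(i) is $1-\eps_0$. The following facts are checked in Appendix~\ref{app:claims}.

\begin{claim}\label{claim:eps}
For $\eps\ge0$, we have $4/(2+\eps)+4/(3+\eps)>3$ if and only if $\eps<\eps_0$. Moreover, $q_{\eps_0}(4,2)>0$ and $q_{\eps_0}(3,8/3)>0$.
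\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Let $\eps=1-\sigma$. We first prove the conjecture in the stated ranges, and we may assume that $\eps=\eps_0$ in~(i) and $\eps=\eps(3,\delta)$ in~(ii). Suppose $f(V(G))>\alpha(G)$. Let $H$ be given by~\eqref{eq:reduce}, with $n$ vertices and independence number $r$. If $r=1$, then $H$ is the required clique. If $r=2$, then Lemma~\ref{lem:two} gives the required blowup. So assume $r\ge3$, and note that $\sum_{v\in V(H)}1/(d_H(v)+\eps)>r$.

In~(ii), we have $n\ge r\delta+1$ because $f(v)\le1/\delta$ for all $v$. This contradicts Lemma~\ref{lem:q} with $k=3$ and $t=\delta$.

In~(i), we have $n\ge2r+1$. By Claim~\ref{claim:eps}, Lemma~\ref{lem:q} applies with $(k,t)=(4,2)$ and with $(k,t)=(3,8/3)$. The first choice shows that $r=3$, and the second that $n\le8$. If $n=8$, then Theorem~\ref{thm:main} gives $f(V(H))\le4/(2+\eps)+4/(3+\eps)\le3$, a contradiction. So $n=7$. By Lemma~\ref{lem:critical} and Theorem~\ref{thm:hajnal}, $H$ has a connected spanning subgraph with maximum degree at most $2$ and independence number $3$. This subgraph is $C_7$, and $f(V(H))>3$, as required.

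We turn to the counterexamples, in which we set $f(v)=1/(d(v)+\eps)$. For~(i), let $0\le\eps<\eps_0$. Let $L$ be obtained from $K_4$ by subdividing each of two disjoint edges twice. This graph is familiar from the study of triangle-free subcubic graphs~\cite{HT01}. An independent set of $L$ contains at most two of the four original vertices. If it contains two, then they are the ends of a subdivided edge, and it contains at most one other vertex. Otherwise it contains at most two other vertices. Thus $\alpha(L)\le3$, while $f(V(L))=4/(2+\eps)+4/(3+\eps)>3$.

Since $L$ is triangle-free, each clique $K$ has $f(K)\le1$, and the only blowups of odd cycles in $L$ are its odd cycles. These are four $5$-cycles, each with three vertices of degree $3$ and two of degree $2$. So $f$ sums to at most $2$ on each of them, and $L$ is a counterexample.

For~(ii), let $0\le\eps<\eps(3,\delta)$ and $G=Q(\delta,\delta,\delta)$. As in the sharpness of Theorem~\ref{thm:delta}, we have $3<f(V(G))<4$, and $f(X)\le\alpha(G[X])$ for all $X\subsetneq V(G)$. In particular, $f(K)\le1$ for each clique $K$. Suppose a subgraph $H$ is a blowup of $C_{2k+1}$ with $f(V(H))>k=\alpha(H)$. Then $H$ is spanning and $\alpha(H)\le3$, so $H=G$ because $G$ is $\alpha$-critical. In a blowup of a cycle, every neighborhood is a union of two cliques. But since $\delta\ge3$, the vertex $x$ of $G$ has a neighbor in each $Q_i$, and these three neighbors are pairwise non-adjacent. This contradiction shows that $G$ is a counterexample.
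\end{proof}

\appendix

\section{Tur\'an stability}\label{app:turan}

Let $H$ be indecomposable with $n\ge2$ vertices and $\alpha(H)=r$, and let $s_1,\dots,s_r$ be the part sizes of $T_r(n-1)$. Theorem~\ref{thm:main} with $g(x)=-x$ states that
\begin{equation}\label{eq:edges}
2e(H)\ge\sum_{i=1}^rs_i^2+n-2r+1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
Suppose there is no such partition. Taking $X$ to be a single vertex shows that $\omega(G)=r$, so the complement $H$ of $G$ is indecomposable with $\alpha(H)=r$. Since $\sum_is_i^2=(n-1)^2-2e(T_r(n-1))$, inequality~\eqref{eq:edges} gives
\[
2e(G)=n(n-1)-2e(H)\le2e(T_r(n-1))+2r-2,
\]
a contradiction. For $n\ge2r+1$, the complement of $Q(s_1,\dots,s_r)$ attains equality and has no such partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\eps=1-\sigma\in[0,1/2]$, let $H$ be the complement of $G$, and suppose that the conclusion fails. Then each nonempty clique $K$ of $H$ contains at most $\eps(|K|-\sigma)\le\eps|K|$ vertices with no neighbor in $H$ outside $K$. Let $C_1,\dots,C_p$ be a decomposition of $H$, with sizes $n_i$ and independence numbers $r_i$, and let
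\[
D_i=\sum_{v\in C_i}(d_H(v)+\eps).
\]

If $r_i=1$, then $C_i$ is a clique. At most $\eps n_i$ of its vertices have degree $n_i-1$, and the others have degree at least $n_i$. So $D_i\ge n_i^2=n_i^2/r_i$.

If $r_i\ge2$, then $n_i\ge2r_i+1$ by Lemma~\ref{lem:order}. Applying~\eqref{eq:edges} to $H[C_i]$, we obtain
\begin{align*}
D_i-\frac{n_i^2}{r_i}&\ge\frac{(n_i-1)^2-n_i^2}{r_i}+n_i-2r_i+1+\eps n_i
=\Big(1-\frac2{r_i}+\eps\Big)n_i+\frac1{r_i}+1-2r_i\\
&\ge-2-\frac1{r_i}+\eps(2r_i+1)\ge-\frac52(1-2\eps).
\end{align*}

Since $\sum_ir_i\le r$, at most $\lfloor r/2\rfloor$ parts have $r_i\ge2$, and $\sum_in_i^2/r_i\ge n^2/r$ by the Cauchy--Schwarz inequality. Hence
\[
n(n-1)-2e(G)+\eps n=\sum_{i=1}^pD_i\ge\frac{n^2}r-\frac52(2\sigma-1)\Big\lfloor\frac r2\Big\rfloor,
\]
which contradicts the assumed bound on $e(G)$.
\end{proof}

\section{Proofs of the claims}\label{app:claims}

\begin{proof}[Proof of Claim~\ref{claim:mono}]
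Since $q_\eps(k,t)\ge0$ and $k\ge1$,
\[
t+\eps\le k\eps\big(k(t-2)+2+\eps\big)\le k^2\eps(t+\eps).
\]
Thus $k^2\eps\ge1$, and $q_\eps(k,s)-q_\eps(k,t)=(k^2\eps-1)(s-t)\ge0$. As $s\ge2$ and $r\ge k$, we also have $q_\eps(r,s)\ge q_\eps(k,s)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:eps}]
After clearing denominators, the first inequality reads $3\eps^2+7\eps-2<0$. The positive root of this quadratic is $\eps_0$, and $\eps_0>1/4$ because $3/16+7/4<2$. Therefore
\[
q_{\eps_0}(4,2)=(4\eps_0-1)(2+\eps_0)>0
\quad\text{and}\quad
q_{\eps_0}(3,8/3)=3\eps_0^2+11\eps_0-\frac83=4\eps_0-\frac23>0.\qedhere
\]
\end{proof}

\end{document}
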